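\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\cantor}{2^\omega}
\newcommand{\pow}[1]{\operatorname{Pow}(#1)}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0_3}

\begin{document}

\begin{frontmatter}

\title{A Baire category proof that $\boldsymbol{\Sigma}^0_3$ ideals are uniformly $P^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

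\begin{abstract}
He, Zhou and Zhuang proved that $\Sig$ ideals are uniformly weakly $P^+$, and deduced that they admit closed maximal eventually different families.
We give a short proof of their theorem that uses only the Baire category theorem and one recursion on finite sequences.
It yields the stronger uniform $P^+$ property.
We also simplify their proofs that weakly Farah ideals are Farah and uniformly weakly Ramsey.
\end{abstract}

\begin{keyword}
ideals \sep uniformly $P^+$ \sep Baire category \sep uniformly weakly Ramsey \sep weakly Farah ideals
\MSC[2020] 03E15 \sep 03E05
\end{keyword}
\end{frontmatter}

\section{Introduction}

Two functions in $\omega^\omega$ are \emph{eventually different} if they coincide only finitely often.
Zorn's lemma produces maximal families of pairwise eventually different functions, called \emph{MED families}.
Such a family need not be complicated: Horowitz and Shelah \cite{HS} found a Borel one, and Schrittesser \cite{S} a closed one.

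Replacing the finite sets by the members of an ideal $\CI$ on $\omega$ gives the \emph{$\CI$-MED families} of He, Luo, Schrittesser and Zhang \cite{HLSZ}.
For Borel $\CI$, their work reduces the construction of a closed $\CI$-MED family to a Borel selection property, that of being uniformly weakly Ramsey.
He, Zhou and Zhuang \cite{HZZ} established this property for $\Sig$ ideals and for weakly Farah ideals.
This note gives simpler proofs of their results.

\subsection*{The \texorpdfstring{$P^+$}{P+} property for \texorpdfstring{$\Sig$}{Sigma03} ideals}

That $F_\sigma$ ideals are $P^+$ is due to Just and Krawczyk \cite{JK}, and the uniform version to Greb\'{\i}k and Uzc\'ategui \cite[Theorem~3.2]{GU}.
Balcerzak, G\l\k{a}b and Leonetti \cite[Corollary~2.7]{BGL} extended the nonuniform statement to $\Sig$ ideals.
They argue by contradiction, using the Jalali-Naini--Talagrand theorem and the $\boldsymbol{\Pi}^0_3$-completeness of $\varnothing\times\fin$.

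The main theorem of \cite{HZZ}, its Theorem~A, says that $\Sig$ ideals are uniformly weakly $P^+$.
The proof first passes to sequences that decrease strictly modulo the ideal.
It then derives a Borel form of the Jalali-Naini--Talagrand theorem from theorems of Fremlin and Arsenin--Kunugui, reduces $\CI^+$ continuously to $\varnothing\times\fin$, and takes the fixed point of a contraction.
None of these steps is needed for the following.

\begin{mainthm}\label{mthm:A}
Every $\Sig$ ideal is uniformly $P^+$, and hence uniformly weakly $P^+$.
\end{mainthm}

The uniform $P^+$ statement is announced at the end of \cite[Section~3]{HZZ}, with the proof deferred to a separate paper.

We write $\CI^+$ as an intersection of countably many $F_\sigma$ sets and build the pseudointersection by finite extensions.
By the Baire category theorem, one extension inside the $n$th given set commits us to the $n$th $F_\sigma$ set.
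The commitment is a closed condition on the given set, so taking the first extension that works defines a Borel map.
Two of the ingredients are classical: the complementation argument that goes back to Sierpi\'nski's work on ultrafilters \cite{Sier}, and the neighborhoods of Mathias \cite{M} and Ellentuck \cite{E}, used here with the product topology.

\subsection*{Weakly Farah ideals}

Hru\v{s}\'ak and Meza-Alc\'antara \cite{HM} defined weakly Farah ideals and asked whether they are all Farah.
The positive answer was found independently in \cite{HZZ} and by Kwela \cite[Theorem~2.3]{Kw}, who also constructed $\boldsymbol{\Pi}^0_3$ ideals that are not Farah.
We reprove \cite[Theorem~B]{HZZ}.

\begin{mainthm}\label{mthm:B}
Weakly Farah ideals are Farah and uniformly weakly Ramsey.
\end{mainthm}

For the first assertion we use compact versions of the families defined in \cite[Proposition~4.2]{HZZ}.
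Complementation replaces the interleaving of intervals in both earlier proofs.
For the second we keep the idea, from \cite[Theorem~4.1]{HZZ}, of splitting a union of finite homogeneous sets in two, and we use a halving recursion as in \cite[Lemma~5.2]{HLSZ}.
Our finite sets are allowed to overlap.
As a result, the second assertion no longer depends on the first, and one lemma serves for both $\Sig$ and weakly Farah ideals.

\subsection*{Closed \texorpdfstring{$\CI$}{I}-MED families}

The criterion of \cite{HLSZ} then gives \cite[Corollary~C]{HZZ}.

\begin{maincor}\label{mcor:C}
A closed $\CI$-MED family exists whenever the ideal $\CI$ is $\Sig$ or weakly Farah.
\end{maincor}

\subsection*{Organization}

The definitions are in Section~\ref{sec:prelim}.
Section~\ref{sec:sigma} contains the whole proof of Theorem~\ref{mthm:A}.
Theorem~\ref{mthm:B} is proved in Section~\ref{sec:farah}, and Corollary~\ref{mcor:C} in Section~\ref{sec:med}.

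\section{Preliminaries}\label{sec:prelim}

Subsets of $\omega$ are regarded as points of $\cantor$, and $k=\{0,\dots,k-1\}$ for $k\in\omega$.
For $s,t\in2^{<\omega}$, the length of $s$ is $\abs{s}$, the set of its extensions in $\cantor$ is $[s]$, and $s\prec t$ means that $t$ properly extends $s$.

A family of sets is \emph{hereditary} if it is closed under subsets.
An \emph{ideal} is a hereditary family $\CI\subseteq\pow{\omega}$, closed under finite unions, that includes the family $\fin$ of finite sets and omits $\omega$.
The sets outside $\CI$ are called \emph{positive} and form the family $\CI^+$.

Whenever we choose the \emph{first} element of a countable set with some property, we refer to an enumeration fixed in advance.
If the property is Borel in a parameter, so is the choice.

\subsection{Maximal eventually different families}

We call $\CE\subseteq\omega^\omega$ an \emph{$\CI$-MED family} if distinct members of $\CE$ agree only on a set in $\CI$, while each function in $\omega^\omega$ agrees with a member of $\CE$ on a positive set.

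\subsection{Uniformly \texorpdfstring{$P^+$}{P+} and uniformly weakly Ramsey ideals}

An ideal $\CI$ is \emph{uniformly $P^+$} if some Borel map $\Pi\colon(\cantor)^\omega\to\cantor$ sends each decreasing sequence $\vec A=(A_n)_n$ of positive sets to a positive set with
\[
\Pi(\vec A)\setminus A_n\in\fin\qquad(n\in\omega).
\]
Asking only for $\Pi(\vec A)\setminus A_n\in\CI$ defines the \emph{uniformly weakly $P^+$} ideals.

A coloring $c\colon[\omega]^2\to2$ is \emph{subadditive} if
\begin{equation}\label{eq:sub}
c(x,z)=c(y,z)=0\ \implies\ c(x,y)=0\qquad(x<y<z).
\end{equation}
A set is \emph{$0$-homogeneous} if all its pairs have color $0$, and \emph{nowhere $0$-homogeneous} if all its $0$-homogeneous subsets lie in $\CI$.
We call $\CI$ \emph{uniformly weakly Ramsey} if some Borel map $H\colon[\omega]^\omega\times2^{[\omega]^2}\to[\omega]^\omega$ assigns to each positive $A$ and subadditive $c$ a positive set $H(A,c)\subseteq A$ of one of these two kinds.

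\subsection{Farah and weakly Farah ideals}

An ideal $\CI$ is \emph{Farah} if there are countably many compact hereditary families such that $A\in\CI$ exactly when each of them contains a tail $A\setminus k$ of $A$.
It is \emph{weakly Farah} if it is a countable intersection of hereditary $F_\sigma$ sets.

The downward closure of a compact set $K\subseteq\cantor$ is compact, being the image of $K\times\cantor$ under intersection.
A weakly Farah ideal can therefore be written as
\begin{equation}\label{eq:wf}
\CI=\bigcap_n\bigcup_m C_{n,m},
\qquad C_{n,m}\text{ compact and hereditary},\quad C_{n,m}\subseteq C_{n,m+1}.
\end{equation}

\section{\texorpdfstring{$\Sig$}{Sigma03} ideals}\label{sec:sigma}

For $s\in2^{<\omega}$ and $A\subseteq\omega$, consider the nonempty compact set
\[
[s,A]=\set{Z\in[s]}{Z\setminus\abs{s}\subseteq A}.
\]

\subsection{An extension lemma}

\begin{lemma}\label{lem:extension}
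Let $\CI$ be an ideal with $\CI^+\subseteq\bigcup_m K_m$, where each $K_m$ is closed.
For all $A\in\CI^+$ and $s\in2^{<\omega}$, there are $m\in\omega$ and $t\succ s$ such that
\[
[t,A]\subseteq[s,A]\cap K_m.
\]
\end{lemma}

\begin{proof}
The map $\sigma(Z)=Z\mathbin{\triangle}(A\setminus\abs{s})$ is a homeomorphism of $[s,A]$ and is its own inverse.
For $Z\in[s,A]$, the union $Z\cup\sigma(Z)$ includes the positive set $A\setminus\abs{s}$, so $Z$ or $\sigma(Z)$ is positive.
Thus the closed sets $L_m=[s,A]\cap K_m$ and their images $\sigma[L_m]$ together cover $[s,A]$.

By the Baire category theorem, some $L_m$ or $\sigma[L_m]$ has nonempty interior in $[s,A]$.
In either case $L_m$ has an interior point $Z$.
For a sufficiently long initial segment $t\succ s$ of $Z$, we get $[t,A]=[t]\cap[s,A]\subseteq L_m$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mthm:A}]
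Let $\CI$ be a $\Sig$ ideal, and write
\[
\CI^+=\bigcap_n\bigcup_m K_{n,m}
\]
with each $K_{n,m}$ closed.
Let $\SD$ be the Borel set of decreasing sequences of positive sets, and put $\Pi=\varnothing$ off $\SD$.

Given $\vec A\in\SD$, start with $s_0=\varnothing$.
By Lemma~\ref{lem:extension}, we may let $(m_n,s_{n+1})$ be the first pair $(m,t)$ such that
\begin{equation}\label{eq:step}
t\succ s_n\qquad\text{and}\qquad[t,A_n]\subseteq[s_n,A_n]\cap K_{n,m}.
\end{equation}
Define $\Pi(\vec A)$ to be the point $B\in\cantor$ that extends every $s_n$.

Since $A_{n+1}\subseteq A_n$, we have
\[
[s_{n+1},A_{n+1}]\subseteq[s_n,A_n]\cap K_{n,m_n}.
\]
So the nonempty compact sets $[s_n,A_n]$ decrease, and their intersection can only be $\{B\}$.
It follows that $B\setminus A_n\subseteq\abs{s_n}$ and $B\in K_{n,m_n}$ for every $n$.
Hence $B$ is almost contained in each $A_n$, and $B$ is positive.

It remains to see that $\Pi$ is Borel.
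For fixed $s\prec t$, the inclusion $[t,A]\subseteq[s,A]$ depends only on $A\cap\abs{t}$.
For fixed closed $K$, the set
\[
\set{A}{[t,A]\subseteq K}=\bigcap_{Z\in[t]}\set{A}{Z\cap(\abs{t}\cup A)\in K}
\]
is closed.
Thus, for each value of $s_n$ and each pair $(m,t)$, condition \eqref{eq:step} is closed in $A_n$.
By induction every $s_n$ is a Borel function of $\vec A\in\SD$, and therefore so is $\Pi(\vec A)$.
\end{proof}

The same induction shows that the sets $\set{\vec A\in\SD}{s_n=t}$ are $F_\sigma$ in $\SD$.
So the restriction of $\Pi$ to $\SD$ is even of Baire class~$1$.

\section{Weakly Farah ideals and the Ramsey property}\label{sec:farah}

Theorem~\ref{mthm:B} follows from the next two statements, which are proved independently of each other.

\begin{theorem}\label{thm:uwr}
If an ideal is $\Sig$ or weakly Farah, then it is uniformly weakly Ramsey.
\end{theorem}

\begin{prop}\label{prop:farah}
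Weakly Farah ideals are Farah.
\end{prop}

\begin{proof}
Let $\CI$ be as in \eqref{eq:wf}.
For $n\in\omega$ and $F\in\fin$, put
\[
D_{n,F}=\bigcup_m\set{A}{A\cap m=\varnothing\ \text{ and }\ F\cup A\in C_{n,m}}.
\]
This family is hereditary, and it contains $\varnothing$ because $F\in\CI$.
It is compact, since the terms of the union are compact and each neighborhood of $\varnothing$ includes all but finitely many of them.
If $A\in\CI$, then $F\cup A\in C_{n,m}$ for some $m$, and so $A\setminus m\in D_{n,F}$.

Conversely, suppose that every $D_{n,F}$ contains a tail of $A$.
Fix $n$ and a nonempty basic open subset $\set{Z\subseteq A}{Z\cap\ell=F}$ of $\pow{A}$.
Choose $k\geq\ell$ with $A\setminus k\in D_{n,F}$.
By heredity, the smaller nonempty open set $\set{Z\subseteq A}{Z\cap k=F}$ is included in $\bigcup_m C_{n,m}$.
Thus each $\bigcup_m C_{n,m}$ includes a dense open subset of $\pow{A}$, and $\CI\cap\pow{A}$ is comeager in $\pow{A}$.
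It therefore meets its image under the homeomorphism $Z\mapsto A\setminus Z$.
So $A$ is the union of two members of $\CI$, and $A\in\CI$.
\end{proof}

Both cases of Theorem~\ref{thm:uwr} rest on the following consequence of Theorem~\ref{mthm:A}.

\begin{lemma}\label{lem:split}
Let $\CJ$ be a $\Sig$ ideal.
Given $M_0\in\CJ^+$, a subadditive coloring $c$ and a sequence $(Q_m)_m$ of finite $0$-homogeneous sets, one can choose in a Borel way a $\CJ$-positive set $M\subseteq M_0$ and a subset $X$ of $U=\bigcup_{m\in M}Q_m$ such that $X$ is $0$-homogeneous and $U\setminus X$ has no infinite $0$-homogeneous subset.
\end{lemma}

\begin{proof}
For $x\leq k$, let
\[
S_{x,k}=\set{m}{(\exists y\in Q_m)\ (y>k\ \land\ c(x,y)=0)},
\]
and list these sets as $S_0,S_1,\dots$, using a fixed enumeration of the pairs.
Let $M_{i+1}$ be $M_i\cap S_i$ if that set is $\CJ$-positive, and $M_i\setminus S_i$ otherwise.
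With $\Pi$ given by Theorem~\ref{mthm:A} for $\CJ$, put $M=M_0\cap\Pi((M_i)_i)$.
Then $M\in\CJ^+$, and $M$ is almost contained in every $S_{x,k}$ that it meets in an infinite set.
Define
\[
X=\set{x\in U}{c(x,y)=0\text{ for infinitely many }y\in U}.
\]
Both $M$ and $X$ are Borel functions of the data.
Every infinite $0$-homogeneous subset of $U$ is included in $X$, so $U\setminus X$ has no such subset.

Let $x<x'$ be in $X$.
As the $Q_m$ are finite, $M$ meets each of $S_{x,x'}$ and $S_{x',x'}$ in an infinite set, so some $m$ belongs to both.
Pick $y,y'\in Q_m$ above $x'$ with $c(x,y)=c(x',y')=0$, and let $v=\min\{y,y'\}$.
Either $v=y$, or $x<v<y$ and $c(v,y)=0$.
In both cases $c(x,v)=0$, in the latter by \eqref{eq:sub}.
Likewise $c(x',v)=0$.
Applying \eqref{eq:sub} to $x<x'<v$ gives $c(x,x')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uwr}]
Let $\CI$ be the ideal.
The pairs $(A,c)$ with $A\in\CI^+$ and $c$ subadditive form a Borel set, off which we put $H(A,c)=A$.
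Fix such a pair.
Whenever Lemma~\ref{lem:split} produces an $\CI$-positive set $U\subseteq A$, we let $H(A,c)$ be $X$ if $X\in\CI^+$, and $U\setminus X$ otherwise.
This set is positive, and it is $0$-homogeneous or nowhere $0$-homogeneous.

If $\CI$ is $\Sig$, apply the lemma with $\CJ=\CI$, $M_0=A$ and $Q_m=\{m\}$.
Then $U=M$ is a positive subset of $A$.

If $\CI$ is weakly Farah, use \eqref{eq:wf}, and consider for each $n$ the Borel condition
\begin{equation}\label{eq:large}
(\forall m)\ (\exists Q\in[A]^{<\omega})\ \ (Q\text{ is $0$-homogeneous and }Q\notin C_{n,m}).
\end{equation}

\medskip
\noindent\textbf{Case 1:} no $n$ satisfies \eqref{eq:large}.

For each $n$, some $C_{n,m}$ contains all finite $0$-homogeneous subsets of $A$.
Being closed, it contains the infinite ones too.
So every $0$-homogeneous subset of $A$ lies in $\CI$, and we put $H(A,c)=A$.

\medskip
\noindent\textbf{Case 2:} some $n$ satisfies \eqref{eq:large}.

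Take the least such $n$, and let $Q_m$ be the first witness for $m$.
Apply the lemma with $\CJ=\fin$ and $M_0=\omega$.
Then $U\subseteq A$, and by heredity $U\notin C_{n,m}$ for every $m$ in the infinite set $M$.
Since the $C_{n,m}$ increase with $m$, none of them contains $U$.
Hence $U\in\CI^+$.

\medskip
Each step is Borel in $(A,c)$, so $H$ is a Borel map.
\end{proof}

\section{Applications to closed \texorpdfstring{$\CI$}{I}-MED families}\label{sec:med}

As in \cite{HZZ}, the passage to $\CI$-MED families uses the following criterion.

\begin{theorem}[{\cite[Theorems~4.8 and~6.2]{HLSZ}}]\label{thm:HLSZ}
If an ideal $\CI$ has the Baire property and is uniformly weakly Ramsey, then there is a closed $\CI$-MED family.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{mcor:C}]
The ideal $\CI$ is Borel, so it has the Baire property.
It is uniformly weakly Ramsey by Theorem~\ref{thm:uwr}, so Theorem~\ref{thm:HLSZ} applies.
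\end{proof}

\end{document}
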